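\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathcal T}
\newcommand{\Tor}{\mathcal I}
\newcommand{\U}{\mathsf U}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}

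\title[The Johnson homomorphism and $\U(p,q)$ representation varieties]
{The Johnson homomorphism in the cohomology of $\U(p,q)$ representation varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Torelli group of a closed surface acts nontrivially on the equivariant cohomology of $\U(p,q)$ representation varieties, and that the action detects the Johnson homomorphism. For genus $g\geq 3$ and $\min(p,q)\geq 5$ this is proved for all but $4g-4$ values of the Toledo invariant. In these cases the mapping class group representation is not semisimple, and the cohomology of the stack of semistable Higgs bundles is not pure. We also show that Kirwan surjectivity fails for every $\U(p,q)$ with $p,q\geq 2$. None of this happens for $\U(2,1)$. The proofs use a residue along the singular locus of a space of holomorphic triples.
\end{abstract}

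\maketitle

\section{Introduction}

Throughout, $X$ denotes a compact Riemann surface of genus $g\geq2$, with base point $o$ and fundamental group $\pi$. Put
$$
G=\U(p,q),\qquad s=\min(p,q).
$$
The Toledo invariant of a representation $\pi\to G$ is an even integer $\tau$ with $|\tau|\leq s(2g-2)$, and $\Hom_\tau(\pi,G)$ is the space of representations with invariant $\tau$. We study its equivariant cohomology $H^\ast_G(\Hom_\tau(\pi,G))$, always with rational coefficients. The subring generated by the K\"unneth components of the characteristic classes of the universal bundle is the \emph{tautological ring}. It is the image of the Kirwan map from the cohomology of the classifying space of the gauge group, and \emph{Kirwan surjectivity} is the assertion that every class is tautological.

The mapping class group acts on this cohomology. The Torelli group $\Tor(X)$, which is the kernel of the action on $H_1(X)$, fixes every tautological class. Let $\mathcal K(X)\subset\Tor(X)$ be the Johnson kernel, the subgroup generated by Dehn twists on separating curves. For $g\geq 3$ the Johnson homomorphism identifies $\Tor(X)/\mathcal K(X)$ with $\wedge^3H_1(X,\Z)/H_1(X,\Z)$ \cite{J1,J2}.

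Wentworth and Wilkin \cite{WW} proved that Kirwan surjectivity holds for $\U(2,1)$, so that $\Tor(X)$ acts trivially in that case. Our main result is that higher rank is different.

\begin{theorem}[Action of the Torelli group]\label{thm:torelli}
Let $g\geq3$, $s\geq3$ and $|\tau|\leq (s-2)(2g-2)$. If $s=3$ assume $|\tau|=2g-2$, and if $s=4$ assume $|\tau|\neq 2g-2$. Then no subgroup $\Lambda\subset\Tor(X)$ with $\Lambda\not\subset\mathcal K(X)$ acts semisimply on $H^\ast_G(\Hom_\tau(\pi,G))$.

In particular, every element of $\Tor(X)\setminus\mathcal K(X)$ acts with infinite order, and the kernel of the action of the mapping class group is contained in $\mathcal K(X)$.
\end{theorem}

For $\U(3,3)$ the Johnson homomorphism is detected in degree $8g$. Kirwan surjectivity fails on a larger range, which begins with a class of degree $2g+1$ for $\U(2,2)$.

\begin{theorem}[The Kirwan map]\label{thm:kirwan}
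Let $g\geq2$, $s\geq2$ and $|\tau|\leq(s-1)(2g-2)$. If $s=2$ assume $|\tau|=2g-2$. Then $H^\ast_G(\Hom_\tau(\pi,G))$ is not generated by tautological classes.
\end{theorem}

The group $\Gamma_n=H^1(X,\Z/n)$, $n=p+q$, acts on $\SU(p,q)$ representations. For $\SU(2,1)$ the classes that are not tautological are accounted for by this action \cite{WW}. The classes found here are $\Gamma_n$-invariant.

\begin{corollary}\label{cor:su}
Theorems \ref{thm:torelli} and \ref{thm:kirwan} also hold for the $\Gamma_n$-invariant part of $H^\ast_{\SU(p,q)}(\Hom_\tau(\pi,\SU(p,q)))$. Equivalently, they hold for the space of $\PU(p,q)$ representations with invariant $\tau$ that lift to $\SU(p,q)$.
\end{corollary}

The equivariant cohomology is also the cohomology of the stack of semistable $\U(p,q)$ Higgs bundles, and so it carries a mixed Hodge structure.

\begin{corollary}\label{cor:pure}
Under the hypotheses of Theorem \ref{thm:torelli}, and for general $X$, this mixed Hodge structure is not pure in some degree.
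\end{corollary}

Thus no perfect Morse theory with pure contributions from the strata, of the kind used in \cite{AB,DWWW,WW}, can compute the cohomology in these cases.

Let us place these results among earlier ones. Kirwan surjectivity is known for $\U(n)$ \cite{AB}, for $\GL(2,\C)$ \cite{DWWW}, and for $\GL(n,\C)$ Higgs bundles of coprime rank and degree \cite{Mar}. It fails for complex groups with disconnected center \cite{CNS}. For $\SL(2,\C)$ \cite{DWW}, for $\SU(2,1)$ \cite{WW}, and for the smooth twisted $\SL(n,\C)$ character varieties \cite{La}, the Torelli group does act nontrivially. In all three cases it acts through Prym representations of abelian covers of $X$, and it fixes the $\Gamma_n$-invariant part. Cappell, Lee and Miller \cite{CLM} found a different action, on the \emph{ordinary} cohomology of $\Hom(\pi,\SU(2))/\SU(2)$. That action is absent from the equivariant cohomology, a contrast drawn in \cite{DWW}. As far as we know, Theorem \ref{thm:torelli} gives the first action of this second kind on equivariant cohomology.

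We do not compute Betti numbers. For smooth $\U(p,q)$ moduli spaces, see \cite{Go,MS}. Nor do we decide what happens above the two bounds on $|\tau|$, in the excluded cases with $s\leq4$, or for the Torelli action in the case of $\GL(n,\C)$.

The proof of Theorem \ref{thm:torelli} starts, like \cite{CLM}, from the cohomology of rank $2$ bundles relative to the reducible ones. There is a degree $6$ class $R$ that vanishes on reducible bundles over a fixed surface. Over the mapping torus of $f\in\Tor(X)$, its restriction to reducible bundles is given by the Johnson invariant of $f$. From $R$ we build a class $\nu$ for $\U(3,3)$. Its restriction to the smooth locus of a space of triples extends over the mapping torus, but the extension has a nonzero residue along the singular locus. A description of the cohomology of the smooth locus shows that no other extension removes the residue. Hence $f$ moves $\nu$.

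Section \ref{sec:strata} introduces the strata. Section \ref{sec:singular} studies the smooth locus and constructs the residue. In Section \ref{sec:kirwan} we show how to pass from one rank to the next, and we prove Theorem \ref{thm:kirwan}. The remaining statements are proved in Section \ref{sec:torelli}.

\section{Stratifications}\label{sec:strata}

\subsection{Higgs bundles}
Write $h=g-1$, and let $K$ be the canonical bundle. A $\U(p,q)$ Higgs bundle of \emph{type} $(p,q,d)$ is a quadruple $E=(V,W,\beta,\gamma)$ with
$$
\rank V=p,\quad \rank W=q,\quad \deg V=-\deg W=d,\quad \beta:W\to VK,\quad \gamma:V\to WK .
$$
It is semistable if every invariant pair of subbundles has total degree $\leq0$; see \cite{BGG1}. Semistable objects form an abelian category of finite length, in which subobjects are given by subbundles and the simple objects are the stable ones. Let $\M(p,q,d)$ be the stack of semistable objects of the given type. Its tautological ring is generated by the K\"unneth components of $\ch V$ and $\ch W$.

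The following is proved in \cite[\S\S2,3]{DWW} for rank $2$, and is used in \cite{WW} for $\U(2,1)$. We recall why it holds in general.

\begin{proposition}\label{prop:hodge}
For $\tau=2d$ there is an isomorphism $H^\ast_G(\Hom_\tau(\pi,G))\simeq H^\ast(\M(p,q,d))$. It matches the tautological rings, and it matches the action of the mapping class group with the monodromy as $X$ varies.
\end{proposition}

\begin{proof}
Consider solutions of Hitchin's equations with a unitary frame at $o$, modulo $\U(p)\times\U(q)$. This stack maps to $[\Hom_\tau(\pi,G)/G]$ and to $\M(p,q,d)$, compatibly with the universal bundles. The three coarse spaces are homeomorphic, also in families of curves \cite[\S7]{Si}. Push the three constant sheaves forward to the coarse space. By the slice theorem (see \cite{RS} for the real case), each stalk is the cohomology of the classifying space of the stabilizer of a closed orbit. The three stabilizers have the same maximal compact subgroup, so the two maps induce isomorphisms of these sheaves.
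\end{proof}

Set $\sigma E=(W,V,\gamma,\beta)$. Using $\sigma$ and duality, we may assume $p\leq q$ and $d\geq0$. Serre duality, applied to the deformation complex of Higgs bundles, gives
\begin{equation}\label{eqn:higgs-ext}
\Ext^2_{\rm Higgs}(E,E')=\Hom(E',\sigma E)^\ast .
\end{equation}

A class is \emph{supported on} a closed set $C$ if it comes from $H^\ast_C$. A representable morphism of derived stacks is \emph{quasi-smooth} if its relative tangent complex has amplitude $[0,1]$. It then has a bivariant fundamental class. This class is compatible with composition and base change, and for the zero locus of a section it is the localized Euler class \cite{Kh}. So a proper morphism has a Gysin map on classes near whose support it is quasi-smooth.

\subsection{Triples}
A \emph{triple} is an object with $\beta=0$. From now on $\Ext$ and $\RHom$ without a subscript are taken in the category of triples \cite{BGG2}. They are the hypercohomology of
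$$
\mathcal Hom(V,V')\oplus\mathcal Hom(W,W')\longrightarrow\mathcal Hom(V,W'K).
$$
Let $F(E)=\ker\gamma$ and $Q(E)=\coker(VK^{-1}\to W)$. Serre duality gives
\begin{equation}\label{eqn:ext}
\Ext^2(E,E')=\Hom(Q(E'),F(E))^\ast .
\end{equation}
The stack of triples is smooth of dimension $-\chi(E,E)$ where $\Ext^2(E,E)=0$. Where $\Ext^2(E,E')=0$, extensions of $E$ by $E'$ form a vector bundle stack of rank $-\chi(E,E')$ over the space of pairs $(E,E')$.

For a bundle $L$ put $L_V=(L,0)$ and $L_W=(0,L)$. If $L$ is a line bundle of degree zero and $E$ has type $(p,q,d)$, Riemann--Roch gives
\begin{equation}\label{eqn:chi}
-\chi(L_V,E)=-\chi(E,L_W)=(p+q)h-2d .
\end{equation}

Let $\T^+(p,q,d)$ be the open stack of triples for which $F$ has no subsheaf of positive degree and $Q$ has no quotient of negative degree. Forgetting $\beta$ defines a map $\M(p,q,d)\to\T^+(p,q,d)$. Let $\T(p,q,d)\subset\T^+(p,q,d)$ be the stack of semistable triples. For such a triple let $F_0\subset F$ be the largest subbundle of degree zero, and let $\T_i(p,q,d)$ be the stratum where $\rank F_0=i$. If $E,E'$ are semistable, every map $Q(E')\to F(E)$ has image in $F_0(E)$. Hence
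\begin{equation}\label{eqn:vanish}
F_0(E)=0\quad\Longrightarrow\quad\Ext^2(E,E')=0 .
\end{equation}

\subsection{The closed stratum}\label{sec:closed}
If $\gamma$ has rank $r$, then $2d=2rh+\deg F-\deg Q$. So on $\T^+(p,p,h)$ we have $r\geq1$. When $r=1$, both $F$ and $Q$ are semistable vector bundles of degree zero. The closed substack
$$
\iota:Z=\{r=1\}\hookrightarrow\T^+(p,p,h)
$$
therefore consists of the triples having a filtration with successive quotients
$$
F_V,\qquad B=(N,NK^{-1},{\rm id}),\qquad Q_W ,
$$
where $N$ is a line bundle of degree $h$. These triples are semistable.

Let $\Bun_r$ denote the stack of semistable bundles of rank $r$ and degree zero. By \eqref{eqn:ext}, $Z$ is an iterated vector bundle stack over the space of $(F,N,Q)$, which is isomorphic to $\Bun_{p-1}\times\Bun_1\times\Bun_{p-1}$. So $Z$ is smooth, and by \cite{AB} its cohomology is generated by the tautological classes of $F$, $N$ and $Q$.

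We have $\RHom(F_V,B)=\RHom(B,Q_W)=0$. The normal complex of $Z$ is therefore $R\Gamma(\mathcal Hom(F,QK))$. At points of $Z$ with $\Hom(Q,F)=0$, the stack $\T^+$ is smooth and $Z$ has normal bundle $H^0(\mathcal Hom(F,QK))$, of rank $(p-1)^2h$. Consequently, a class $v$ on $Z$ supported on a closed set of such points has a Gysin image $\iota_\ast v$. We pull this image back to $\M(p,p,h)$.

\subsection{Line bundles}\label{sec:lines}
Identify the Jacobian with $J=H^1(X,\R/\Z)$. A symplectic basis $e_i,f_i$ of $H^1(X,\Z)$ gives coordinates $a_i,b_i:J\to\R/\Z$. We use the same letters for the corresponding classes in $H^1(J)$, and we put $\theta=\sum a_ib_i$. A family $L$ of points of $J$, trivialized at $o$, has
$$
c_1(L)=\xi(L)=\textstyle\sum_i\big(a_i(L)e_i+b_i(L)f_i\big),\qquad \ch L=1+\xi(L)-\theta(L)[pt].
$$
If the family avoids the origin, $H^0(LK)$ is a bundle of rank $h$ with Euler class $(-\theta(L))^h/h!$.

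Let $\ell_i(t)\in J$ be the point with $a_i=t$ and all other coordinates zero. Let $J'=\{b_1=1/3\}\subset J$, a torus of dimension $2g-1$, and let $\eta$ denote a point of $J'$. The Euler class of $H^0(\eta K)$ on $J'$ is
\begin{equation}\label{eqn:euler}
\mathbf e=\pm\prod_{i\geq2}a_i(\eta)b_i(\eta),
\end{equation}
so $\mathbf e\,a_1(\eta)$ is a nonzero top class.

The \emph{level} of a stable Higgs bundle $S=(V,W,\beta,\gamma)$ is $a_1(\det S)\in\R/\Z$, where $\det S=\det V\otimes\det W$. The objects $S$ and $\sigma S$ have the same level. The class $a_1(\det S)$ can be supported on any prescribed level.

\section{Cohomology near the singular locus}\label{sec:singular}

\subsection{The open stratum}
The first lemma adapts the diagonal argument of Ellingsrud--Str{\o}mme and Beauville \cite{ES,Be}. We combine it with the standard device of removing strictly semistable points by a parabolic structure.

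\begin{lemma}\label{lem:open}
For every type, $H^\ast(\T_0(p,q,d))$ is generated by tautological classes.
\end{lemma}

\begin{proof}
Equip triples with complete flags in $V_o$ and $W_o$, and count the Chern classes of the flag lines as tautological. By pushing forward along the flag bundle, it suffices to prove the lemma for flagged triples.

Give the $p+q$ steps of the flags generic parabolic weights, close to $1$ for $V$ and close to $0$ for $W$. A subquotient, in the abelian category of semistable triples, inherits flags whose steps are labelled by a subset of the $p+q$ steps. Define its slope to be the average weight of this subset. Distinct subsets have distinct slopes, so the Harder--Narasimhan factors for this slope are stable. Subquotients with $W=0$ have larger slope than all others. Hence a flagged triple lies in $\T_0$ exactly when none of its factors has $W=0$.

Fix a set of labels and a degree, together denoted $\alpha$. The stable flagged objects of type $\alpha$ form a stack $M_\alpha\times B\C^\ast$ with $M_\alpha$ projective. Indeed, semistable triples have a projective GIT quotient \cite{Sch}, and $M_\alpha$ is the quotient of the flag bundle for the linearization perturbed by the weights. A flag line trivializes the gerbe.

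For flagged objects we compute $\RHom$ using the sheaves of maps that respect the weights. This changes the cokernel of the deformation complex only by torsion, so \eqref{eqn:vanish} still holds. A stable object with $W\neq0$ has $F_0=0$, so $M_\alpha$ is smooth for the types that occur in $\T_0$.

Let $\mathcal U_t$ be the smooth stack of flagged triples in $\T_0$, with fixed labels and degree, whose Harder--Narasimhan slopes are all $\leq t$. We prove that $H^\ast(\mathcal U_t)$ is tautological, by induction on the rank and then on the finitely many relevant values of $t$. Let $\mathcal S_\alpha\subset\mathcal U_t$ be the closed stratum whose first factor $S$ has type $\alpha$ and slope $t$. By the Gysin sequence and the induction on $t$, it is enough to show that the Gysin image of $H^\ast(\mathcal S_\alpha)$ is tautological.

The stratum is a vector bundle stack over $M_\alpha\times B\C^\ast\times\mathcal U'$, where $\mathcal U'$ is a point or a stack of the same kind of smaller rank. By induction, $H^\ast(\mathcal S_\alpha)$ is generated by $H^\ast(M_\alpha)$, the generator $z$ of $H^2(B\C^\ast)$, and the tautological classes of $E/S$. The last of these may be replaced by the tautological classes of $E$.

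On $M_\alpha\times\mathcal U_t$, represent $\RHom(S,E)$ by a complex of vector bundles $C^0\to C^1$. This is possible by \eqref{eqn:vanish}. A nonzero map $S\to E$ is an isomorphism onto the first factor of $E$. So $\mathcal S_\alpha$ is the zero locus of the induced section of $C^1(1)$ on $\mathbb P(C^0)$, and $z=c_1(\mathcal O(-1))$ there. This zero locus is smooth of the expected dimension
$$
-\chi(S,S)-\chi(E/S,S)-\chi(E/S,E/S).
$$
The pushforward of $z^j e(C^1(1))$ along $\mathbb P(C^0)$ is, up to sign, a Chern class of $C^1-C^0$. By Grothendieck--Riemann--Roch, it is a sum of products of classes on $M_\alpha$ with tautological classes on $\mathcal U_t$. Integrating over the compact manifold $M_\alpha$ finishes the proof.
\end{proof}

\subsection{The smooth locus}
For the rest of this section assume $g\geq3$, and abbreviate $\T=\T(3,3,h)$ and $\T_i=\T_i(3,3,h)$. Then $\T=\T_0\sqcup\T_1\sqcup Z$. Put
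$$
\Sigma=\{\Hom(Q,F)\neq0\},\qquad j:\T^{sm}=\T\setminus\Sigma\hookrightarrow\T .
$$
By \eqref{eqn:ext}, $\T^{sm}$ is smooth. It contains $\T_0$.

Let $\rho:\widetilde\T\to\T$ be the proper morphism whose fiber over $E$ consists of the subobjects $L_V\subset E$ with $L$ a line bundle of degree zero. Its relative tangent complex is $\RHom(L_V,E/L_V)$. By \eqref{eqn:ext} and \eqref{eqn:chi}, $\rho$ is quasi-smooth of virtual codimension $3h$ wherever $\Hom(Q,L)=0$. In particular this holds over $\T^{sm}$.

\begin{proposition}\label{prop:span}
For $k\leq8h+7$, the group $H^k(\T^{sm})$ is spanned by
\begin{enumerate}
\item tautological classes;
\item classes $\rho_\ast u$, with $u$ a polynomial in the tautological classes of $L$ and $E/L_V$;
\item classes $\iota_\ast v$, with $v$ a polynomial in the tautological classes of $F$, $N$ and $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\T_0\cup\T_1$, the map $\rho$ is the inclusion of $\T_1$. This stratum is a vector bundle stack over $\Bun_1\times\T_0(2,3,h)$. By Lemma \ref{lem:open}, its cohomology consists of classes $u$ as in (2).

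We claim that $\Sigma$ has codimension at least $3h+1$ in $\T_1$ and in $Z$. A point of $\T_1$ lies in $\Sigma$ when $E''=E/L_V$ has a nonzero map to $L_W$. Such a map is onto, and its kernel $B'$ lies in $\T_0(2,2,h)$. The stack of these maps has dimension
$$
-\chi(B',B')-\chi(L_W,B')-\chi(L_W,L_W),
$$
while the stack of pairs $(L,E'')$ has dimension $h-\chi(E'',E'')$. Allowing for rescaling of the map, the codimension is at least $h+1-\chi(B',L_W)=3h+1$.

For $Z$, the stack of pairs $(F,Q)$ has dimension $8h$. The stack of pairs with a map $Q\to F$ of rank one has dimension $5h$, since it involves three line bundles and two extensions. The stack of pairs with a map of rank two has dimension $4h$. Rescaling again gives the claim.

It follows that restriction from the smooth stack $\T_1$ to $\T_1\setminus\Sigma$ is onto in degrees $\leq6h$, and likewise for $Z$. Now take a class in $H^k(\T^{sm})$. By Lemma \ref{lem:open} we can subtract a tautological class so that it vanishes on $\T_0$. On $\T_0\cup(\T_1\setminus\Sigma)$ it is then the Gysin image of a class of degree $k-6h\leq2h+7\leq6h$. After subtracting a class $\rho_\ast u$, it becomes the Gysin image of a class of degree $k-8h\leq7$ on $Z\setminus\Sigma$. This last image has the form (3).
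\end{proof}

\subsection{Local structure}
We need the singularities of $\T$ only at triples of the form
\begin{equation}\label{eqn:split}
E=L_V\oplus(L_1)_V\oplus B\oplus L_W\oplus(L_2)_W ,
\end{equation}
where $L,L_1,L_2\in J$ are pairwise distinct. Here $F=L\oplus L_1$ and $Q=L\oplus L_2$. The space $\Hom(Q,F)$ is spanned by the map $\psi$ that is the identity on $L$. Put $m=3h+1$.

\begin{lemma}\label{lem:local}
Near a point \eqref{eqn:split}, a smooth chart of $\T$ is analytically the product of a manifold with
$$
\big\{(x,y,w)\in\C^m\times\C^m\times\C^h:\ \textstyle\sum x_iy_i=0\big\},
$$
in such a way that $Z=\{x=w=0\}$ and $\Sigma=\{x=y=0\}$. The normal space of $Z\cap\Sigma$ in $\Sigma$ is canonically $H^0(L_1^{-1}L_2K)$. The same holds for a family of curves over a smooth base.
\end{lemma}

\begin{proof}
Since $\dim\Ext^2(E,E)=1$, a versal deformation is a hypersurface $\{\kappa=0\}$ in a smooth germ $A$, and $\Sigma=\{\kappa=d\kappa=0\}$. The submanifold $Z\subset A$ has normal space $H^0(\mathcal Hom(F,QK))$, of dimension $4h+1$. Write $Z=\{v=0\}$ and $\kappa=\sum v_i\lambda_i$.

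The Hessian of $\kappa$ pairs $TZ$ with this normal space, by cup product with the Kodaira--Spencer classes of $F$ and $Q$. These classes are arbitrary. By Serre duality, the normal vectors that pair trivially with $TZ$ form the kernel of the Petri map $v\mapsto(\psi v,v\psi)$. This kernel is $H^0(L_1^{-1}L_2K)$, of dimension $h$. So the pairing has rank $m$, and we may assume that $d\lambda_1,\dots,d\lambda_m$ are independent on $Z$.

Take $x_i=v_i$ and $y_i=\lambda_i$ for $i\leq m$, and $w=(v_{m+1},\dots,v_{4h+1})$, as part of a coordinate system. Then $\kappa=\sum x_iy_i$ on $\{w=0\}$. By the Morse lemma with parameters we can change $x$ and $y$, without changing them on $\{w=0\}$, so that
$$
\kappa=\textstyle\sum x_iy_i+\kappa',
$$
with $\kappa'$ a function of the other coordinates.

It remains to show that $\kappa'=0$. For this it suffices that $\Sigma$ have codimension at most $2m$ in $A$. Consider $\widetilde\T$ at the point $L_V\subset E$. It is smooth there, because $\Hom(Q,L_1)=0$ makes $E/L_V$ a smooth point of $\T(2,3,h)$. It embeds locally in $\T$, because $\Hom(L_V,E/L_V)=0$. Its codimension is $3h$ in $\T$, hence $m$ in $A$. At this point the complex $\RHom(L_V,E/L_V)$ has cohomology of dimensions $0,m,1$. So the locus in $\widetilde\T$ where its $\Ext^2$ is nonzero is cut out by $m$ equations. That locus maps into $\Sigma$, which gives the required bound.

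Now $T\Sigma$ is the kernel of the Hessian, so $T\Sigma/T(Z\cap\Sigma)$ is the kernel of the Petri map. In a family, the coordinates on the base are additional parameters.
\end{proof}

\subsection{The residue}
Let $\T_D$ be the stack $\T$ for a family of curves over a complex manifold $D$. Let $Y$ be a compact connected manifold with $\dim Y<2m$. Let $\varphi:Y\to\T_D$ be a continuous family of triples \eqref{eqn:split}, in which the two copies of $L$ are the same family of line bundles. Let $\tilde\varphi:Y\to\widetilde\T_D$ be the lift given by $L_V\subset E$.

\begin{proposition}\label{prop:residue}
There is a map $\Res:H^k(\T_D^{sm})\to H^{k-6h}(Y)$ with the following properties.
\begin{enumerate}
\item It vanishes on classes that extend to $\T_D$.
\item There is a constant $c$ with $\Res(\rho_\ast u)=c\,\tilde\varphi^\ast u$ for all $u\in H^\ast(\widetilde\T_D)$.
\item There is a constant $c'\neq0$ with $\Res(\iota_\ast v)=c'\,e\big(H^0(L_1^{-1}L_2K)\big)\,\varphi^\ast v$ for all $v\in H^\ast(Z_D)$.
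\end{enumerate}
It is induced by a morphism of sheaves on $Y$, and it is compatible with restriction to a fiber of the family.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the cone of $\Q\to Rj_\ast\Q$. By Lemma \ref{lem:local}, the deformation of $\T_D$ to the normal cone of $\Sigma$ is locally trivial near $\varphi(Y)$. So $\varphi^\ast\mathcal C$ is the reduced cohomology of the bundle of links of the normal cone.

The link of the quadric cone is the Stiefel manifold of orthonormal $2$-frames in $\R^{2m}$. Its reduced cohomology vanishes below degree $2m-2=6h$, and it has rank one in that degree. The class of the linear subspace $\{x=0\}$ is a generator, since the complement of this subspace is homotopy equivalent to $S^{2m-1}$. Thus $Z$ trivializes the lowest cohomology sheaf $\mathcal H^{6h}(\varphi^\ast\mathcal C)$.

The Hessian takes values in the line $\Hom(Q,F)^\ast$, which $\psi$ trivializes over $Y$. So over $Y$ the normal bundle of $\Sigma$ is the complexification of a Euclidean bundle of rank $2m$, and the links are its orthonormal $2$-frames. Since $\dim Y<2m$, this bundle has a unit section. The frames whose first vector is that section form a bundle of spheres $S^{6h}$, and each sphere generates $H_{6h}$ of its link. Integration over these spheres is a morphism $\varphi^\ast\mathcal C\to\Q[-6h]$ that is an isomorphism on $\mathcal H^{6h}$. Define $\Res$ as the composition
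$$
H^k(\T_D,Rj_\ast\Q)\longrightarrow H^k(Y,\varphi^\ast\mathcal C)\longrightarrow H^{k-6h}(Y).
$$
Property (1) and the last sentence of the proposition follow from the construction.

For (2), the Gysin map over $\T_D^{sm}$ is induced by a morphism $R\rho_\ast\Q[-6h]\to Rj_\ast\Q$. Over $Y$ the map $\rho$ has two sheets, given by $L\subset F$ and $L_1\subset F$. By proper base change, $\Res(\rho_\ast u)$ is a linear combination of the restrictions of $u$ to the two sheets, with constant coefficients. Along the second sheet $\rho$ is quasi-smooth, because $\Hom(Q,L_1)=0$. So that part of the morphism lifts locally to the constant sheaf on $\T_D$, and its coefficient is zero.

For (3), the Thom class of $Z\setminus\Sigma$ lies in $H^{8h}_Z(\T_D,Rj_\ast\Q)$. Restrict it to a neighborhood of $\varphi(Y)$ in $\Sigma$. There $Z\cap\Sigma$ is smooth of codimension $h$, and $\mathcal C$ has locally constant cohomology sheaves in degrees $\geq6h$. So we obtain an element of
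$$
H^{8h}_{Z\cap\Sigma}(\Sigma,\mathcal C)=H^{6h}(Z\cap\Sigma,\mathcal C)=H^0(Z\cap\Sigma,\mathcal H^{6h}\mathcal C).
$$
In the local model this element is the generator $\{x=0\}$. Restricting further to $Y$ multiplies the generator by the Euler class of the normal bundle of $Z\cap\Sigma$ in $\Sigma$. This proves (3) for $v=1$. The general case follows because classes supported on $Z$ form a module over $H^\ast(Z_D)$.
\end{proof}

\section{The Kirwan map}\label{sec:kirwan}

\subsection{Adding a stable summand}
Call each of the stacks
$$
\M(1,0,0),\qquad\M(0,1,0),\qquad\M(1,1,e)\quad(0<|e|\leq h)
$$
a \emph{block}. Every object of a block $\mathfrak S$ is stable. Let $\ell$ be the fiber of $V$ at $o$, or of $W$ if $V=0$. Then $\mathfrak S=M\times B\C^\ast$ and $H^\ast(\mathfrak S)=H^\ast(M)[z]$, with $z=c_1(\ell)$.

The space $M$ retracts onto $J$ in the first two cases, and onto $J\times S^{2h-2|e|}X$ in the third. So $H^\ast(\mathfrak S)$ is tautological, by Macdonald's theorem \cite{Mac}. The class $a=a_1(\det S)\in H^1(M)$ is nonzero.

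Let $\M=\M(p,q,d)$, and let $\oplus:\mathfrak S\times\M\to\M'$ be the direct sum map. The next construction is a version, with supports, of multiplication in a cohomological Hall algebra \cite{KS}.

\begin{lemma}\label{lem:add}
Let $\nu\in H^\ast(\M)$ be supported on a closed set $C$, and let $t\in\R/\Z$. Suppose that no object of $C$ has a Jordan--H\"older factor $\sigma S$ with $S\in\mathfrak S$ of level $t$. Then there are finitely many classes $\nu_i\in H^\ast(\M')$ with the following properties.
\begin{enumerate}
\item Each $\nu_i$ is supported on the extensions of objects of $C$ by objects of $\mathfrak S$ of level $t$.
\item The class $\nu$ lies in the subring of $H^\ast(\M)$ generated by the tautological classes and the K\"unneth components of the classes $\oplus^\ast\nu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak F$ be the derived stack of exact sequences $0\to S\to E'\to E\to0$ with $S\in\mathfrak S$ and $E\in\M$. The map $\mathfrak F\to\M'$ is proper, and its relative tangent complex is $\RHom_{\rm Higgs}(S,E)$. Support $a$ on the level $t$. By \eqref{eqn:higgs-ext} and the hypothesis, the map is quasi-smooth near the support of $a\times\nu$.

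Assume that $\ell$ is a fiber of $V$; otherwise exchange the roles of $V$ and $W$ below. For $0\leq i\leq p$, let $\nu_i$ be the Gysin image of $z^ia\times\nu$. Then (1) holds.

The pullback $P$ of $\mathfrak F$ along $\oplus$ parametrizes subobjects $S\subset S_0\oplus E_0$. Let $V_o$ be the fiber at $o$ of the bundle $V$ of $E_0$. Projection to $E_0$ gives a section of $\ell_S^{-1}\otimes V_o$ on $P$. Since $S$ is stable, a nonzero map $S\to E_0$ is the inclusion of a subbundle. So this section vanishes exactly where $S=S_0$.

Near that locus $S$ is the graph of a map $S_0\to E_0$, and $P$ is the total space of $\RHom_{\rm Higgs}(S_0,E_0)$. The section is the evaluation map
$$
\RHom_{\rm Higgs}(S_0,E_0)\longrightarrow\ell_{S_0}^{-1}\otimes V_o .
$$
This map is injective on $H^0$, and $\Ext^2_{\rm Higgs}(S_0,E_0)=0$ near the support of $a\times\nu$. So its cone is a vector bundle $\mathcal E$ there. The derived zero locus of the section is then the derived zero locus of the zero section of $\mathcal E$ on $\mathfrak S\times\M$. Base change and the projection formula give
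$$
\sum_{i=0}^p(-1)^i\,c_{p-i}(V_o)\cdot\oplus^\ast\nu_i=e(\mathcal E)\cdot(a\times\nu).
$$
The scalar automorphisms of $S_0$ act on $\mathcal E$ with weight $-1$. Hence $e(\mathcal E)$ is a polynomial in $z$ with leading coefficient $\pm1$. The leading coefficient of the right hand side is therefore $\pm\,a\times\nu$. Since $a\neq0$, (2) follows.
\end{proof}

For a subgroup $\Lambda\subset\Tor(X)$, let $H^\ast(\M)^{ss}$ denote the largest semisimple $\Lambda$-submodule of $H^\ast(\M)$.

\begin{corollary}\label{cor:add}
In Lemma \ref{lem:add}, if $\nu$ is not tautological then some $\nu_i$ is not tautological. If $\nu\notin H^\ast(\M)^{ss}$, then some $\nu_i\notin H^\ast(\M')^{ss}$.
\end{corollary}

\begin{proof}
The first statement holds because $\ch V$ and $\ch W$ are additive.

For the second, recall Chevalley's theorem that tensor products of semisimple representations are semisimple in characteristic zero. So $H^\ast(\M)^{ss}$ is a subring, and it contains the tautological classes. The map $\oplus^\ast$ commutes with monodromy, and $\Lambda$ acts trivially on $H^\ast(\mathfrak S)$. Therefore the K\"unneth components of $\oplus^\ast H^\ast(\M')^{ss}$ lie in $H^\ast(\M)^{ss}$.
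\end{proof}

\subsection{Proof of Theorem \ref{thm:kirwan}}
We begin with type $(2,2,h)$. On $Z$ the bundles $F=L$ and $Q=L'$ have rank one. Support the three factors of
$$
v=a_1(L)\,a_1(L')\,a_1(\det B)
$$
on three distinct levels. Then $L\not\simeq L'$ on the support of $v$. So Section \ref{sec:closed} gives a class $\nu=\iota_\ast v\in H^{2g+1}(\M(2,2,h))$.

Consider the split objects $L_V\oplus B\oplus L'_W$ parametrized by $(t,t',\eta)\in(\R/\Z)^2\times J'$, where
$$
L=\ell_1(t),\qquad L'=L\otimes\eta,\qquad N=\mathcal O(h\cdot o)\otimes\ell_1(t'-t).
$$
We write $t,t'$ also for the corresponding classes of degree one. Since $b_1$ is constant on this torus, we have $\theta(L)=0$ and $\theta(L')=\theta(\eta)$. Therefore
$$
\ch V=2+t'e_1+h[pt],\qquad \ch W=2+t'e_1+\xi(\eta)-(h+\theta(\eta))[pt].
$$
These do not involve $t$. So every tautological class integrates to zero over the torus.

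On the other hand, the torus lies in the part of $Z$ where $L\not\simeq L'$. There the normal bundle is $H^0(\eta K)$. Thus $\nu$ restricts to
$$
\mathbf e\cdot t\cdot(t+a_1(\eta))\cdot2(t'-t)=2\,\mathbf e\,t\,a_1(\eta)\,t',
$$
which is a nonzero top class. So $\nu$ is not tautological.

The Jordan--H\"older factors of the objects in the support of $\nu$ lie on finitely many levels. This property is preserved by Lemma \ref{lem:add}. Choosing a new level each time, we may therefore apply Corollary \ref{cor:add} to any sequence of blocks.

Adding $\M(1,1,e)$ raises $p$ and $q$ by one and changes $d$ by $e$. Adding $\M(1,0,0)$ and then $\M(0,1,0)$ does the same with $e=0$. Adding $\M(0,1,0)$ alone raises $q$. We thus obtain a class that is not tautological for every type with
$$
2\leq p\leq q,\qquad d=h+e_1+\dots+e_{p-2},\qquad |e_i|\leq h .
$$
For $p=2$ this is $d=h$. For $p\geq3$ it includes all $d$ with $0\leq d\leq(p-1)h$. \qed

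\section{Action of the Torelli group}\label{sec:torelli}

Assume $g\geq3$. Fix $\Lambda\subset\Tor(X)$ and $f\in\Lambda\setminus\mathcal K(X)$.

\subsection{The Johnson homomorphism}
Represent $f$ by a diffeomorphism that fixes $o$, and let $X_f\to S^1$ be its mapping torus. Each $e\in H^1(X)$ has a unique extension $\tilde e\in H^1(X_f)$ that vanishes on the section $o$. The triple product
$$
\mu_f(e,e',e'')=\int_{X_f}\tilde e\,\tilde e'\,\tilde e''
$$
is an element of $\wedge^3H_1(X)$. Its class modulo $H_1(X)$ is the Johnson homomorphism of $f$ \cite{J1}, which is nonzero because $f\notin\mathcal K(X)$ \cite{J2}.

Isotropic triples span the primitive part of $\wedge^3H^1(X)$, whose annihilator is the copy of $H_1(X)$. So we may choose the symplectic basis of Section \ref{sec:lines} with
\begin{equation}\label{eqn:johnson}
\mu_f(e_1,e_2,e_3)\neq0 .
\end{equation}

\subsection{A class for $\U(3,3)$}
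For a family of rank $2$ bundles $F$, put $\Delta=c_1^2-4c_2$ and
$$
R(F)=\int_X\Delta^2-6\Big(\int_X\Delta\Big)\,\Delta|_o .
$$
This class has degree $6$, and it is defined for families of pointed curves as well.

Suppose that $F=L\oplus L_1$ and $c_1(L)-c_1(L_1)=x+\xi$. Here $x$ is a class on the parameter space, and $\xi=\xi(L)-\xi(L_1)$. Then $\Delta=(x+\xi)^2$. Over $X$ or over $X_f$ we have $\xi^4=0$, and expanding gives
\begin{equation}\label{eqn:R}
R(L\oplus L_1)=4x\int_X\xi^3 .
\end{equation}
Over the fixed surface this is zero. Over $X_f$, where the $e_i$ are replaced by the $\tilde e_i$, the fiber integral of $\xi^3$ is computed by $\mu_f$.

\begin{lemma}\label{lem:R}
For a fixed curve, the class $R\in H^6(\Bun_2)$ is supported on a closed subset of $\Bun_2$ consisting of stable bundles.
\end{lemma}

\begin{proof}
Push the constant sheaf forward to the compact coarse moduli space, and restrict it to the strictly semistable locus $S^2J$. Its stalk at $L\oplus L_1$ is $H^\ast(B(\C^\ast)^2)$ if $L\not\simeq L_1$, and $H^\ast(B\GL(2,\C))$ otherwise. So the restriction is the $S_2$-invariant part of the direct image from $\Bun_1\times\Bun_1$. By \eqref{eqn:R}, the class $R$ restricts to zero on $S^2J$. It therefore vanishes over an open neighborhood of $S^2J$.
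\end{proof}

On $Z\subset\T^+(3,3,h)$ put
$$
v_0=R(F)\cdot a_1(\det Q\otimes\det F^{-1})\cdot a_1(\det B)\in H^8(Z).
$$
Support the first factor as in Lemma \ref{lem:R}, the second on the value $1/2$, and the third on any one level. On the support, $F$ is stable and $Q\not\simeq F$. Hence $\Hom(Q,F)=0$ there, and we obtain a class
$$
\nu=\iota_\ast v_0\in H^{8h+8}(\M(3,3,h)).
$$

\begin{proposition}\label{prop:base}
The class $\nu$ does not lie in $H^\ast(\M(3,3,h))^{ss}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the mapping torus.} Let $U$ be a nonempty Zariski open subset of the moduli space of pointed curves with level $3$ structure. We choose it so small that the cohomology groups of $\T$ and $\T^{sm}$ in degrees $\leq8h+8$ form local systems on $U$, compatibly with base change. This is possible by generic base change, since in bounded degrees these quotient stacks can be replaced by varieties. By Proposition \ref{prop:hodge} we may take $X\in U$. The image of $\pi_1(U)$ in the mapping class group contains $\Tor(X)$. Let $\widetilde\Lambda\subset\pi_1(U)$ be the preimage of $\Lambda$.

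Over a loop in $\widetilde\Lambda$, the family of Jacobians is canonically trivial. So the formula for $v_0$ defines a class $\tilde v_0$ on the family of strata $Z$ over the loop. Then $\iota_\ast\tilde v_0$ is an extension of $\nu|_{\T^{sm}}$ over the loop. In particular $\nu|_{\T^{sm}}$ is $\widetilde\Lambda$-invariant.

Suppose that $\nu$ lies in a semisimple submodule. Its projection $\nu'$ to the invariants then has the same restriction to $\T^{sm}$. Let $D\subset U$ be a tubular neighborhood of an embedded loop that represents $f$. By the Wang sequence, $\nu'|_\T$ extends to a class $\tilde\nu'$ on $\T_D$. On $\T_D^{sm}$, the same sequence gives
\begin{equation}\label{eqn:wang}
\iota_\ast\tilde v_0-\tilde\nu'=\partial b\qquad\text{for some }b\in H^{8h+7}(\T^{sm}),
\end{equation}
where $\partial$ is the connecting map. We will contradict this equation by taking residues.

\medskip
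\emph{Step 2: a test cycle.} Let $Y=(\R/\Z)^4\times J'\times\C\mathbb P^1$, with coordinates $t_1,\dots,t_4$ and $\eta$ on the first two factors. Let $x$ generate $H^2(\C\mathbb P^1)$, and fix a point $\delta\in J'$. Writing $J$ additively, define a family \eqref{eqn:split} by
\begin{align*}
L&=\ell_2(t_2)+\ell_3(t_3), & L_1&=\delta+\ell_1(t_1)-L,\\
L_2&=L_1+\eta, & N&=\mathcal O(h\cdot o)\otimes\ell_1(t_4-t_1).
\end{align*}
Twist both copies of $L$, and nothing else, by $\mathcal O_{\C\mathbb P^1}(1)$.

The values of $b_1$ on $L$, $L_1$, $L_2$ are $0$, $1/3$, $2/3$. So these three bundles are pairwise distinct at every point. The same formulas define a family over the loop, and so a map $Y\times S^1\to\T_D$. Since $h\geq2$,
$$
\dim(Y\times S^1)=2h+8<6h+2=2m,
$$
and Proposition \ref{prop:residue} applies. The Euler class in its part (3) restricts on $Y$ to the class $\mathbf e$ of \eqref{eqn:euler}.

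On $Y$ we have
\begin{gather*}
\xi(L)=t_2e_2+t_3e_3,\qquad\xi(L_1)=t_1e_1-\xi(L),\qquad\xi(N)=(t_4-t_1)e_1,\\
\theta(L)=\theta(L_1)=\theta(N)=0,\qquad\theta(L_2)=\theta(\eta)-t_2\,b_2(\eta)-t_3\,b_3(\eta),
\end{gather*}
where $\xi(N)$ and $\theta(N)$ refer to the degree zero factor of $N$.

\medskip
\emph{Step 3: $\int_Y\Res b=0$.} By Proposition \ref{prop:span} there are three kinds of class $b$ to consider. Tautological classes extend to $\T$, so they have residue zero.

Let $b=\rho_\ast u$. The two bundles of $E/L_V$ are $L_1\oplus N$ and $L\oplus L_2\oplus NK^{-1}$. Their Chern characters, and that of $L$, are expressed in terms of
$$
x,\qquad\xi(L),\qquad\xi(L_1)+\xi(N)=t_4e_1-\xi(L),\qquad\xi(\eta),\qquad\theta(L_2).
$$
None of these involves $t_1$. So $\int_Y\tilde\varphi^\ast u=0$.

Let $b=\iota_\ast v$. On $Y$ we have
$$
\ch F=2+x+t_1e_1+x\,\xi(L),\qquad\ch Q=\ch F+\xi(\eta)-\theta(L_2)[pt].
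$$
So $\varphi^\ast v$ is a polynomial in $x$, $t_1$, $t_4$, $xt_2$, $xt_3$, $\theta(L_2)$ and the classes from $J'$. Every term of $\theta(L_2)$ contains some $b_i(\eta)$ with $i\geq2$, and so $\mathbf e\,\theta(L_2)=0$. Also $x^2=0$. Therefore no term of $\mathbf e\,\varphi^\ast v$ contains both $t_2$ and $t_3$, and $\int_Y\mathbf e\,\varphi^\ast v=0$.

\medskip
\emph{Step 4: the residue of $\iota_\ast\tilde v_0$.} Over the loop, $L$ and $L_1$ are flat bundles on $X_f$. In \eqref{eqn:R} we therefore have
$$
\xi=-t_1\tilde e_1+2t_2\tilde e_2+2t_3\tilde e_3 .
$$
Hence $R(F)$ is a nonzero constant times $\mu_f(e_1,e_2,e_3)\,x\,t_1t_2t_3\,\epsilon$, where $\epsilon$ generates $H^1(S^1)$.

Since this class is divisible by $\epsilon$, the remaining factors may be computed on $Y$. They are the Euler class $\mathbf e$, the class $a_1(\eta)$, and $a_1(\det B)=2(t_4-t_1)$. So $\Res(\iota_\ast\tilde v_0)$ is a nonzero constant times
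$$
\mu_f(e_1,e_2,e_3)\cdot x\,t_1t_2t_3t_4\cdot\mathbf e\,a_1(\eta)\cdot\epsilon .
$$
By \eqref{eqn:johnson} this is a nonzero top class on $Y\times S^1$.

On the other hand, $\Res\tilde\nu'=0$ because $\tilde\nu'$ is defined on $\T_D$. By Step 3,
$$
\int_{Y\times S^1}\Res(\partial b)=\pm\int_Y\Res b=0 .
$$
This contradicts \eqref{eqn:wang}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torelli}}
The Jordan--H\"older factors of an object in the support of $\nu$ are of three kinds: a stable object $F_V$ of type $(2,0,0)$, an object $B$ of type $(1,1,h)$ on a fixed level, and objects with $V=0$. In particular, no factor has type $(1,0,0)$, and the factors of rank $(1,1)$ lie on finitely many levels.

These two properties imply the hypothesis of Lemma \ref{lem:add} for the block $\M(0,1,0)$, and for each block $\M(1,1,e)$ at a new level. They persist when these blocks are added. By Proposition \ref{prop:base} and Corollary \ref{cor:add}, the action of $\Lambda$ on $H^\ast(\M(p,q,d))$ is therefore not semisimple whenever
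$$
3\leq p\leq q,\qquad d=h+e_1+\dots+e_{p-3},\qquad0<|e_i|\leq h .
$$
For $p=3$ this gives $d=h$. For $p=4$ it gives all $d\neq h$ with $0\leq d\leq2h$. Since $h\geq2$, every integer in $[-kh,kh]$ is a sum of $k$ such $e_i$ when $k\geq2$. So for $p\geq5$ we obtain all $d$ with $0\leq d\leq(p-2)h$.

Taking $\Lambda=\langle f\rangle$ shows that $f$ acts with infinite order. Finally, a mapping class outside $\Tor(X)$ acts nontrivially on $H^1(J)$, which injects into the cohomology by the determinant map. \qed

\begin{proof}[Proof of Corollary \ref{cor:su}]
Multiplication defines a $\Gamma_n$-covering
$$
\Hom_\tau(\pi,\SU(p,q))\times J\longrightarrow\Hom_\tau(\pi,\U(p,q)),
$$
and $\Gamma_n$ acts trivially on $H^\ast(J)$. Hence
$$
H^\ast_G(\Hom_\tau(\pi,G))\simeq H^\ast_{\SU(p,q)}(\Hom_\tau(\pi,\SU(p,q)))^{\Gamma_n}\otimes H^\ast(J\times B\U(1)).
$$
This isomorphism is compatible with the Torelli action and with the tautological rings. The last factor is tautological, so both theorems pass to the first factor. The liftable $\PU(p,q)$ representations are the quotient of the $\SU(p,q)$ representations by $\Gamma_n$, which gives the equivalent form.
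\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
Choose a degree $k$ in which $\Tor(X)$ does not act semisimply. Over a Zariski open set of curves with level structure, the groups $H^k(\M(p,q,d))$ form a graded-polarizable variation of mixed Hodge structure. If this variation were pure, its monodromy would be semisimple by Deligne's theorem \cite[4.2.6]{De}. By Clifford's theorem, the normal subgroup $\Tor(X)$ would then act semisimply as well.
\end{proof}

\end{document}
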